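# A short proof of the Putinar–Schmüdgen reduction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main result of Putinar and Schmüdgen's *Multivariate determinateness* says that a measure is determinate if its image under a map is strictly determinate and almost all of its fibre measures are determinate. We prove this, in full generality, from one application of Hölder's inequality. The proof needs density in $L^r$ for some $r>1$ in place of $L^2$, and we show that $r=1$ does not suffice. For polynomial moments we also remove the need to disintegrate the competing measure.

## 1. The theorem

Let $X$ and $T$ be closed subsets of Euclidean spaces and let $p:X\to T$. Measures are finite positive Borel measures, completed where necessary, and $\sigma(f)$ means $\int f\,d\sigma$.

Let $\mathcal A$ be a countably generated unital $*$-algebra of functions on $X$. Let $\mathcal B$ be a vector space of functions on $T$ such that $b\circ p\in\mathcal A$ for all $b\in\mathcal B$.

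Write $\sigma\sim\sigma'$ if every $f\in\mathcal A$ is integrable for both measures and $\sigma(f)=\sigma'(f)$. Call $\sigma$ *$\mathcal A$-determinate* if $\sigma'\sim\sigma$ implies $\sigma'=\sigma$. Determinacy *on a subset* means that only measures concentrated on that subset compete. We define $\mathcal B$-determinacy in the same way.

As in [PS], $p$ need not be Borel. It is understood to be measurable for the measures being compared, so that their images under $p$ are defined.

The statement relies on the standard existence theorem for conditional measures ([B, §2.7]; [K, Theorems 6.3–6.4]).

> **Disintegration.** Let $\nu$ be a measure on $X$ and $\mu=p_*\nu$. There are probability measures $\lambda_t$, concentrated on $p^{-1}(t)$ for $\mu$-almost every $t$, such that
> $$\int_{p^{-1}(E)}f\,d\nu=\int_E\lambda_t(f)\,d\mu(t)\tag{D}$$
> for every $\nu$-integrable $f$ and every Borel $E\subset T$. In particular, $t\mapsto\lambda_t(f)$ is defined almost everywhere and is $\mu$-integrable.

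Non-Borel $p$ and $f$ are covered by passing to Borel versions, since a $\nu$-null set is $\lambda_t$-null for almost every $t$.

**Theorem 1.** *Let $\nu$ be a measure on $X$ with $\mathcal A\subset L^1(\nu)$, and let $\mu$ and $\lambda_t$ be as above. Assume:*

1. *$\mu$ is $\mathcal B$-determinate on $T$;*
2. *$\mathcal B$ is dense in $L^r(\mu)$ for some $1<r<\infty$;*
3. *$\lambda_t$ is $\mathcal A$-determinate on $p^{-1}(t)$ for $\mu$-almost every $t$.*

*Then $\nu$ is $\mathcal A$-determinate on $X$.*

### Previous work

Putinar and Schmüdgen proved this for $r=2$, with $\mathcal B$ a countably generated unital $*$-algebra [PS, Theorem 30]. The *polynomial case*, where $p$ is a polynomial map and $\mathcal A,\mathcal B$ are the polynomial algebras, is [PS, Theorem 31]. This is the reduction theorem that their introduction names as the main result. See [S, Chapter 14] for a textbook account of the subject. I know of no proof essentially different from the original one.

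That proof disintegrates a competitor $\nu'$ into measures $\lambda'_t$. A preliminary lemma shows that $t\mapsto\lambda_t(f)$ and $t\mapsto\lambda'_t(f)$ belong to $L^2(\mu)$. The proof then chooses an orthonormal basis inside $\mathcal B$, computes the Fourier coefficients of both functions, and compares their expansions.

### What is new

We work directly on $X$ and show that $\nu\sim\nu'$ survives restriction to any set $p^{-1}(E)$. This takes one inequality and involves no conditional measures.

- The square-integrability lemma, the orthonormal basis and the Fourier expansions all disappear (§2). We keep the first and last steps of [PS], which apply hypotheses 1 and 3.
- In the polynomial case, the competitor need not be disintegrated either (§3).
- The same argument proves Petersen's theorem and its extensions in [PS], without Naimark's extreme-point theorem (§4).
- Hypothesis 2 is strictly weaker than density in $L^2$, and the range $r>1$ is optimal (§5).

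Multiplying an $L^2$-approximation by a fixed function to obtain an $L^1$-approximation is a familiar device in this subject. It is used by Petersen [P] and by Putinar and Scheiderer [PSc], and Lemma 2 is in the same spirit.

## 2. The proof

**Lemma 2.** *Let $\mu$ be a measure on $T$ such that $\mathcal B$ is dense in $L^r(\mu)$, where $1<r<\infty$. Suppose that $\nu\sim\nu'$, that $p_*\nu\le\mu$, and that $p_*\nu'\le\mu$. Then*
$$\nu|_{p^{-1}(E)}\sim\nu'|_{p^{-1}(E)}\qquad\text{for every Borel }E\subset T.\tag{L}$$

*Proof.* Let $f\in\mathcal A$ and $1/r+1/q=1$. Since $|f|^{2k}\in\mathcal A$ for all $k$, we have $f\in L^q(\nu+\nu')$. For $b\in\mathcal B$, the function $(b\circ p)f$ lies in $\mathcal A$, so $\nu-\nu'$ annihilates it. Hölder's inequality gives
$$\Big|\int_{p^{-1}(E)}f\,d(\nu-\nu')\Big|
=\Big|\int\big((1_E-b)\circ p\big)\,f\,d(\nu-\nu')\Big|
\le 2^{1/r}\,\|1_E-b\|_{L^r(\mu)}\,\|f\|_{L^q(\nu+\nu')}.$$
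By density, the right side can be made arbitrarily small. ∎

**Proof of Theorem 1.** Let $\nu'\sim\nu$. Then $p_*\nu'$ and $\mu$ agree on $\mathcal B$, so $p_*\nu'=\mu$ by hypothesis 1. Lemma 2 now gives (L).

Let $\lambda'_t$ be the conditional measures of $\nu'$. By (D), statement (L) reads
$$\int_E\lambda_t(f)\,d\mu(t)=\int_E\lambda'_t(f)\,d\mu(t)\qquad(f\in\mathcal A,\ E\text{ Borel}).$$
So for each $f$ we have $\lambda_t(f)=\lambda'_t(f)$ almost everywhere. Countably many functions span $\mathcal A$, so $\lambda_t\sim\lambda'_t$ for almost every $t$. Hypothesis 3 gives $\lambda_t=\lambda'_t$ almost everywhere, and (D) gives $\nu=\nu'$. ∎

This completes the proof of the theorem. The remaining sections are complements.

## 3. Polynomial moments without disintegrating the competitor

The existence of the $\lambda'_t$ is the one non-elementary fact invoked in §2. In the polynomial case we can avoid it, using only the measures $\lambda_t$ that appear in the statement.

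**Second proof of the polynomial case.** Let $\nu'\sim\nu$. As before, $p_*\nu'=\mu$ and (L) holds. Fix a bounded continuous function $\varphi$ on $X$ and $\varepsilon>0$.

Let $\mathcal P$ be the set of probability measures on $X$ with all moments finite. A *box* is a subset of $\mathcal P$ defined by finitely many inequalities $u<\sigma(x^\alpha)<v$ with $u,v$ rational. Call a box *good* if $|\sigma(\varphi)-\sigma'(\varphi)|\le\varepsilon$ for all $\sigma,\sigma'$ in it.

*Every determinate $\lambda\in\mathcal P$ lies in a good box.* This is the classical method of moments. If it failed, shrinking boxes around $\lambda$ would give $\sigma_k\in\mathcal P$ whose moments converge to those of $\lambda$, with $|\sigma_k(\varphi)-\lambda(\varphi)|>\varepsilon/2$. Each moment is bounded in $k$, so the sequence is tight and each monomial is uniformly integrable. A subsequence therefore converges weakly to a measure on $X$ with the moments of $\lambda$. That measure is $\lambda$, a contradiction.

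Almost every $\lambda_t$ is determinate on all of $X$. Indeed, a measure with the same moments integrates $|p(x)-t|^2$ to zero. It is therefore concentrated on $p^{-1}(t)$, where hypothesis 3 applies.

There are only countably many good boxes. So, up to a $\mu$-null set, we can partition $T$ into countably many Borel sets $E_n$ of positive measure such that all $\lambda_t$ with $t\in E_n$ lie in one good box $U_n$.

By (D), the measure $\nu|_{p^{-1}(E_n)}/\mu(E_n)$ is an average of these $\lambda_t$, so it lies in $U_n$. By (L), the measure $\nu'|_{p^{-1}(E_n)}/\mu(E_n)$ has the same moments, so it also lies in $U_n$. Hence
$$|\nu(\varphi)-\nu'(\varphi)|\le\sum_n\varepsilon\,\mu(E_n)=\varepsilon\,\mu(T).$$
Since $\varepsilon$ and $\varphi$ were arbitrary, $\nu=\nu'$. ∎

## 4. Several maps at once

Restricting a measure only decreases its images, so Lemma 2 can be iterated.

**Corollary 3.** *Let $\mathcal A\subset L^1(\nu)$. For $j=1,\dots,k$, let $p_j:X\to T_j$ be Borel, and let $\mathcal B_j$ be a space of functions on $T_j$ that pulls back into $\mathcal A$. Suppose that each $(p_j)_*\nu$ satisfies hypotheses 1 and 2 for $\mathcal B_j$, and that hypothesis 3 holds for $p=(p_1,\dots,p_k)$. Then $\nu$ is $\mathcal A$-determinate.*

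*Proof.* If $\nu'\sim\nu$, then $(p_j)_*\nu'=(p_j)_*\nu$ for each $j$. Applying Lemma 2 to $p_1,\dots,p_k$ in turn gives (L) for every Borel rectangle $E_1\times\dots\times E_k$. A finite complex measure that vanishes on all rectangles is zero, so (L) holds for every Borel $E$. Taking $f=1$ shows that $p_*\nu'=p_*\nu$. The second paragraph of the proof of Theorem 1 now applies. ∎

If $p$ is injective, hypothesis 3 is automatic, and we obtain [PS, Theorem 16]. By M. Riesz's theorem, polynomials are dense in $L^2$ of every measure that is determinate on $\mathbb R$. So we also obtain [PS, Theorem 15], and Petersen's theorem [P] that a measure on $\mathbb R^d$ with determinate one-dimensional marginals is determinate.

## 5. The exponent is sharp

**Proposition 4.** *In the polynomial case:*

(a) *For each $1<s<2$, there is a measure that is determinate on a closed set $T\subset\mathbb R$ and for which polynomials are dense in $L^s$ but not in $L^2$.*

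(b) *Theorem 1 is false for $r=1$, even if every fibre has two points. In particular, hypothesis 2 cannot be dropped.*

*Proof.* Let $T=\{1,2,4,8,\dots\}$ and put
$$w_n=\prod_{j=1}^n\frac1{2^j-1},\qquad \mu_s=\sum_{n\ge0}w_n^{\,s}\,\delta_{2^n}\quad(s\ge1).$$
With $C=\prod_{j\ge1}(1-2^{-j})^{-1}$ we have $w_n\le C\,2^{-n(n+1)/2}$, so all moments of $\mu_s$ are finite.

The entire function $F(z)=\sum_n(-1)^nw_nz^n$ satisfies $F(2z)=(1-z)F(z)$, because $(2^n-1)w_n=w_{n-1}$. It therefore vanishes at $2,4,8,\dots$, that is,
$$\sum_{n\ge0}(-1)^n\,w_n\,2^{nk}=0\qquad(k\ge1).\tag{E}$$
This is a case of an identity of Euler. It also underlies the even-rank and odd-rank distributions with equal moments in arithmetic statistics; see [W].

*Claim: $\mu_s$ is determinate on $T$, and polynomials are dense in $L^s(\mu_s)$.*

Fix $i\ge0$ and let $e_i$ be the indicator of $\{2^i\}$. For $N>i$ put
$$\ell_N(t)=\prod_{0\le j<N,\ j\ne i}\frac{t-2^j}{2^i-2^j}.$$
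The function $\ell_N-e_i$ vanishes at $2^n$ for $n<N$, and has sign $(-1)^{N-1-i}$ at $2^n$ for $n\ge N$. The product of the denominators has modulus at least $C^{-1}2^{N(N-1)/2-i}$. So for $n\ge N$,
$$w_n|\ell_N(2^n)|\le C^2\,2^{\,i+n(N-1)-N(N-1)/2-n(n+1)/2}
=C^2\,2^{\,i-n-(n-N)(n-N+1)/2}\le C^2\,2^{\,i-n}.$$
Thus $\ell_N\to e_i$ in $L^s(\mu_s)$. The $e_i$ span a dense subspace, so polynomials are dense.

Now let $\mu'$ be a measure on $T$ with the moments of $\mu_s$. The sign of $\ell_N-e_i$ on $T$ alternates with $N$, so $\mu'(\{2^i\})$ lies between $\mu_s(\ell_N)$ and $\mu_s(\ell_{N+1})$. Both tend to $\mu_s(\{2^i\})$. Hence $\mu'=\mu_s$, which proves the claim.

(a) Consider the nonzero functional $g\mapsto\sum_n(-2)^nw_n\,g(2^n)$. It is bounded on $L^2(\mu_s)$, because $\sum_n4^nw_n^{2-s}<\infty$ for $s<2$. By (E) it annihilates all polynomials, so they are not dense in $L^2(\mu_s)$.

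(b) Let $X=\{(2^n,\pm2^n):n\ge0\}$, let $p(x,y)=x$, and put
$$\nu_\pm=\sum_{n\ge0}w_n\,\delta_{(2^n,\ \pm(-2)^n)}.$$
Both measures have image $\mu_1$. By the claim, hypothesis 1 holds, and so does hypothesis 2 with $r=1$. Hypothesis 3 holds because each fibre has two points. However,
$$\nu_\pm(x^jy^k)=(\pm1)^k\sum_n(-1)^{nk}\,w_n\,2^{n(j+k)}.$$
For even $k$ this does not depend on the sign, and for odd $k$ it vanishes by (E). So the distinct measures $\nu_+$ and $\nu_-$ have the same moments. ∎
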